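\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmone}{Theorem 1$'$}

\def\Sym{\mathfrak{S}}
\def\DES{\mathop{\rm DES}\nolimits}
\def\EXC{\mathop{\rm EXC}\nolimits}
\def\FIX{\mathop{\rm FIX}\nolimits}
\def\typ{\mathop{\rm typ}\nolimits}
\def\exc{\mathop{\rm exc}\nolimits}
\def\p{{+}}
\def\m{{-}}

\title[Permutations with any number of fixed points]
{Permutations with a prescribed descent set\\ and any number of fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Xin compared, by number of excedances, the derangements and the
permutations with one fixed point that have a given descent set. We replace
the number of excedances by their set, and one fixed point by any number.
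In every nontrivial descent class we construct an injection from the
permutations with $k+1$ fixed points to those with $k$. It releases one fixed
point and leaves every other position an excedance, a fixed point or a
subcedance, as it was. For $k=0$ it is a direct bijection, which answers a
question of Ferreri. We also determine which triples of sets occur as the
descents, excedances and fixed points of a permutation. The main tool is a
coding of permutations by words that preserves all three sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sym_n$ be the set of permutations of $[n]=\{1,2,\dots,n\}$. A position
$i$ is an \emph{excedance}, a \emph{fixed point} or a \emph{subcedance} of
$\sigma\in\Sym_n$ according as $\sigma(i)-i$ is positive, zero or negative.
Put
\begin{align*}
\EXC\sigma&=\{i:\sigma(i)>i\},\qquad \FIX\sigma=\{i:\sigma(i)=i\},\\
\DES\sigma&=\{i\in[n-1]:\sigma(i)>\sigma(i+1)\},
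\end{align*}
and $\exc\sigma=|\EXC\sigma|$. The first two sets are recorded by the
\emph{type} of $\sigma$. This is the word $\typ\sigma=u_1u_2\cdots u_n$ in
which $u_i\in\{\p,0,\m\}$ is the sign of $\sigma(i)-i$. Signs are ordered by
$\p>0>\m$.

Write $\sigma\prec\sigma'$ if $\typ\sigma'$ is obtained from $\typ\sigma$ by
changing a single $0$ into $\p$ or $\m$. In other words, for some fixed point
$p$ of $\sigma$,
$$
\FIX\sigma'=\FIX\sigma\setminus\{p\},\qquad
\EXC\sigma'\setminus\{p\}=\EXC\sigma .
$$
Let $D_k(n)$ be the set of permutations in $\Sym_n$ with exactly $k$ fixed
points, and let $D_k^J(n)$ consist of those with descent set $J$. We prove
three main theorems.

\begin{thm}\label{t-one}
For every $J\subsetneq[n-1]$ there is an explicit bijection
$\varphi:D_1^J(n)\to D_0^J(n)$ such that $\sigma\prec\varphi(\sigma)$ for all
$\sigma$.
\end{thm}

\noindent{\bf Example.} Take $n=6$ and $J=\{1,3,4,5\}$, as in \cite{HX}. The
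bijection is the following.
$$
\begin{array}{cc|cc}
\sigma&\typ\sigma&\varphi(\sigma)&\typ\varphi(\sigma)\\ \hline
326541&\p0\p\p\m\m&436521&\p\p\p\p\m\m\\
426531&\p0\p\p\m\m&416532&\p\m\p\p\m\m\\
516432&\p\m\p0\m\m&316542&\p\m\p\p\m\m\\
615432&\p\m\p0\m\m&216543&\p\m\p\p\m\m\\
536421&\p\p\p0\m\m&546321&\p\p\p\m\m\m\\
635421&\p\p\p0\m\m&645321&\p\p\p\m\m\m
\end{array}
$$

\begin{thm}\label{t-all}
Let $\emptyset\ne J\subsetneq[n-1]$. For every $k\ge0$ there is an explicit
injection $\varphi_k:D_{k+1}^J(n)\to D_k^J(n)$ such that
$\sigma\prec\varphi_k(\sigma)$ for all $\sigma$. Moreover,
$\varphi_0=\varphi$.
\end{thm}

\noindent{\bf Example.} For $n=5$ and $J=\{1,3\}$ there are $6,6,3,1$
permutations with $0,1,2,3$ fixed points. Starting from the last one, the
injections give
$$
42315\prec52314\prec52413\prec53412,
$$
with types $\p00\m0$, $\p00\m\m$, $\p0\p\m\m$ and $\p\p\p\m\m$.

\medskip
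The two excluded descent sets belong only to the identity and to the
decreasing permutation $\omega_n=n\cdots21$. The conclusion fails for the
identity, and for $\omega_n$ when $n$ is odd. Theorem~\ref{t-all} is derived
from an exact bijection valid for all $k$ and $J$, stated below as
Theorem~\ref{t-exact}.

An interval $[a,b]\subseteq[n]$ is called \emph{$J$-descending} if
$a,a+1,\dots,b-1\in J$. This includes the case $a=b$.

\begin{thm}\label{t-exist}
Let $u\in\{\p,0,\m\}^n$ and $J\subseteq[n-1]$. A permutation of type $u$ with
descent set $J$ exists if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] Whenever $u_iu_{i+1}$ is neither $\p\p$ nor $\m\m$, we have $i\in J$
if and only if $u_i>u_{i+1}$.
\item[(b)] Every $J$-descending interval consisting of $\ell$ plus signs has
at least $\ell$ minus signs to its right.
\item[(c)] Every $J$-descending interval consisting of $\ell$ minus signs has
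at least $\ell$ plus signs to its left.
\end{enumerate}
\end{thm}

\noindent{\bf Example.} The type $\p\p\p\m\m$ occurs with $J=\{1,3\}$, as
$53412$ shows. It does not occur with $J=\{1,2,3\}$, because (b) fails.

\medskip
Gessel and Reutenauer \cite[Theorem 8.3]{GR} proved that
$|D_0^J(n)|=|D_1^J(n)|$ for $J\ne[n-1]$. Motivated by Stanley's results on
alternating permutations \cite{St}, Han and Xin \cite[Theorem 2]{HX} refined
this to
\begin{equation}\label{e-HX}
\sum_{\sigma\in D_0^J(n)}s^{\exc\sigma}-\sum_{\sigma\in D_1^J(n)}s^{\exc\sigma}
=(s-1)Q_n^J(s),
\end{equation}
where $Q_n^J(s)$ has nonnegative integer coefficients. Their proof uses
inclusion-exclusion and an equidistribution theorem of Foata and Han
\cite[Theorem 1.3]{FH}, which records the number of excedances but not their
positions. The next two corollaries show how Theorems~\ref{t-one} and
\ref{t-all} extend \eqref{e-HX}. In both, $\emptyset\ne J\subsetneq[n-1]$.

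\begin{cor}\label{c-chain}
The permutations with descent set $J$ can be partitioned into chains
$\sigma_r\prec\cdots\prec\sigma_1\prec\sigma_0$, each having $r\ge1$ and ending
in a derangement $\sigma_0$.
\end{cor}

\begin{cor}\label{c-poly}
Put ${\bf s}^A=\prod_{i\in A}s_i$. For every $k\ge0$ there are polynomials
$Q_1,\dots,Q_n,R$ in $s_1,\dots,s_n$, with nonnegative integer coefficients,
such that
$$
\sum_{\sigma\in D_k^J(n)}{\bf s}^{\EXC\sigma}
-\sum_{\sigma\in D_{k+1}^J(n)}{\bf s}^{\EXC\sigma}
=\sum_{i=1}^n(s_i-1)Q_i+R .
$$
If $k=0$, then $R=0$.
\end{cor}

Identity \eqref{e-HX} is the case $k=0$, $s_1=\dots=s_n=s$. The other main
result of \cite{HX} concerns the bound $|\FIX\sigma|\le n-|\DES\sigma|$ and the
permutations attaining it. Their enumeration, without regard to excedances,
was taken further by Eriksen, Freij and W\"astlund \cite{EFW} and by Steinhardt
\cite{Ste}. Theorem~\ref{t-exist} replaces the bound by a necessary and
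sufficient condition. The bound itself follows from (a), since each of the
$n-|J|$ maximal $J$-descending intervals contains at most one $0$.

The plain inequality $|D_{k+1}^J(n)|\le|D_k^J(n)|$ can be read off from the
symmetric functions of \cite{GR}, and we do not claim it as new; see also
D\'esarm\'enien and Wachs \cite{DW}. Ferreri \cite[Section 3.2]{Fe} observed
that a bijection from $D_0^J(n)$ to $D_1^J(n)$ can be extracted from \cite{DW}
through inclusion-exclusion, and asked for a direct one. The map $\varphi$ is
direct: it uses neither inclusion-exclusion nor the involution principle.
A different bijection that controls descents and excedance positions together
is due to Elizalde \cite{El}; it relates $\Sym_n$ to the cycles of length $n+1$.

In Section 2 we code permutations by words. Theorems~\ref{t-one},
\ref{t-all} and \ref{t-exist} are proved in Sections 3, 4 and 5,
respectively. Section 6 gives a bijection with desarrangements, supplies the
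analytic proof requested at the end of \cite{HX}, and states a question that
we leave open. We borrow the histories of Foata and Zeilberger \cite{FZ} and
Wachs's device of deleting fixed points \cite{Wa}. The building blocks of our
words are modelled on Gessel's hooks \cite{Ge} and on the prime unimodal cycles
of Kim and Zeng \cite{KZ}, both of which also underlie \cite{FH}.

\section{Coding permutations by paired words}

A word $w=w_1w_2\cdots w_n$ of integers is \emph{paired} if
\begin{itemize}
\item for some $m\ge0$ its nonzero letters are exactly $\pm1,\dots,\pm m$,
with repetitions allowed, and
\item for each $j\in[m]$, every letter $j$ is to the left of every letter $-j$.
\end{itemize}
Let $W_n$ be the set of paired words of length $n$. We write $\bar j$ for
$-j$. For instance,
$$
W_3=\{000,\ 01\bar1,\ 10\bar1,\ 1\bar10,\ 11\bar1,\ 1\bar1\bar1\}.
$$
Let $\typ w$ be the word of signs of the letters of $w$, and let
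$\DES w=\{i:w_i>w_{i+1}\}$.

\begin{thm}\label{t-code}
There is an explicit bijection $\Theta:\Sym_n\to W_n$ such that
$\typ\Theta(\sigma)=\typ\sigma$ and $\DES\Theta(\sigma)=\DES\sigma$.
\end{thm}

Some descents are decided by the type alone.

\begin{lem}\label{l-forced}
Consider a permutation or a paired word of type $u$. If $u_iu_{i+1}$ is
neither $\p\p$ nor $\m\m$, then $i$ is a descent if and only if $u_i>u_{i+1}$.
\end{lem}

\begin{proof}
This is clear for words. For a permutation $\sigma$, if $u_i>u_{i+1}$ then
$\sigma(i)-i>\sigma(i+1)-i-1$. Hence $\sigma(i)\ge\sigma(i+1)$, and $i$ is a
descent. In the remaining cases $\sigma(i)-i\le\sigma(i+1)-i-1$, so
$\sigma(i)<\sigma(i+1)$.
\end{proof}

The other descents will be read from an intermediate object. A \emph{history}
of type $u$ consists of integer \emph{heights} $h_0,\dots,h_n$ with
$h_0=h_n=0$, and of an integer \emph{rank} $r_i$ for each $i$ with $u_i\ne0$.
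They must satisfy
\begin{equation}\label{e-step}
\begin{array}{lll}
h_i=h_{i-1}&&\text{if }u_i=0,\\
h_i-h_{i-1}\in\{0,1\},&1\le r_i\le h_i&\text{if }u_i=\p,\\
h_i-h_{i-1}\in\{0,-1\},&1\le r_i\le h_{i-1}&\text{if }u_i=\m.
\end{array}
\end{equation}
We shall show, first for permutations and then for paired words, that
\begin{equation}\label{e-rule}
i\text{ is a descent}\iff
\begin{cases}
r_{i+1}<r_i+h_{i+1}-h_i&\text{when }u_iu_{i+1}=\p\p,\\
r_{i+1}<r_i&\text{when }u_iu_{i+1}=\m\m.
\end{cases}
\end{equation}

Given $\sigma$ of type $u$, put
$$
A_i=\{\sigma(j):j\le i<\sigma(j)\},\qquad
B_i=\{\sigma(j):\sigma(j)\le i<j\}.
$$
These two sets have the same size, which we call $h_i$. Let $r_i$ be the rank
of $\sigma(i)$ in $A_i$ if $u_i=\p$, and in $B_{i-1}$ if $u_i=\m$. The smallest
element has rank $1$. This is a variant of the Foata--Zeilberger coding
\cite{FZ}. We include a proof because the conventions matter for
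\eqref{e-rule}.

\begin{lem}\label{l-perm}
This construction is a bijection from the permutations of type $u$ to the
histories of type $u$, and it satisfies \eqref{e-rule}.
\end{lem}

\begin{proof}
Let $X=\{i:\sigma^{-1}(i)<i\}$ and $Y=\{i:\sigma^{-1}(i)>i\}$. These sets
partition the non-fixed points. The definitions give two recursions:
\begin{itemize}
\item $A_{i-1}$ comes from $A_i$ by deleting $\sigma(i)$ if $u_i=\p$, and then
adding $i$ if $i\in X$;
\item $B_i$ comes from $B_{i-1}$ by deleting $\sigma(i)$ if $u_i=\m$, and then
adding $i$ if $i\in Y$.
\end{itemize}
Hence \eqref{e-step} holds. Also, $i\in X$ exactly when either $u_i=\p$ and
$h_i=h_{i-1}$, or $u_i=\m$ and $h_i<h_{i-1}$.

Conversely, given a history, define $X$ by the last sentence and let $Y$
consist of the other $i$ with $u_i\ne0$. Run the first recursion backwards from
$A_n=\emptyset$ and the second forwards from $B_0=\emptyset$. Whenever an
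element is to be deleted, take the one of rank $r_i$ and call it $\sigma(i)$.
Both $A_i$ and $B_i$ have size $h_i$, so these choices are possible, and
$A_0=B_n=\emptyset$. Thus each element of $X$ is assigned once, to a smaller
position, and each element of $Y$ is assigned once, to a larger position.
Setting $\sigma(i)=i$ when $u_i=0$ gives the unique permutation with the given
history.

Suppose that $u_iu_{i+1}=\p\p$. If $h_{i+1}=h_i+1$, then
$A_i\cup\{\sigma(i+1)\}=A_{i+1}$, and $\sigma(i+1)$ has rank $r_{i+1}$ in this
set. If $h_{i+1}=h_i$, then $A_i\cup\{\sigma(i+1)\}=A_{i+1}\cup\{i+1\}$, and
$\sigma(i+1)$ has rank $r_{i+1}+1$ in this set. In either case
$\sigma(i+1)<\sigma(i)$ if and only if this rank is at most $r_i$, which is
\eqref{e-rule}.

Suppose that $u_iu_{i+1}=\m\m$. Exactly $r_i-1$ elements of $B_i$ are smaller
than $\sigma(i)$. So $\sigma(i+1)<\sigma(i)$ if and only if $r_{i+1}<r_i$.
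\end{proof}

We now pass from histories to words. Fix $u$. A \emph{pile at time $i$} is a
partition of $\{t\le i:u_t\ne0\}$ into \emph{classes}, ordered from bottom to
top, together with a choice of \emph{active} classes. We require that
\begin{itemize}
\item the signs in each class, read from left to right, are $\p^a\m^b$ with
$a\ge1$ and $b\ge0$;
\item every \emph{open} class, meaning one with $b=0$, is active.
\end{itemize}
A pile at time $n$ with no active class is the same thing as a paired word of
type $u$: the positions of $j$ and $\bar j$ form the $j$-th class from the
bottom.

Given a history, start with the empty pile and perform the following step for
$i=1,\dots,n$. If $u_i=0$, nothing is done.
\begin{enumerate}
\item[(S1)] If $u_i=\m$, put $i$ in the $r_i$-th active class from the
\emph{top}. Make this class inactive if $h_i<h_{i-1}$.
\item[(S2)] If $u_i=\p$ and $h_i>h_{i-1}$, create an active class $\{i\}$.
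Place it immediately above the $(r_i-1)$-th active class from the bottom, or at
the very bottom if $r_i=1$.
\item[(S3)] If $u_i=\p$ and $h_i=h_{i-1}$, take the $r_i$-th active class from
the bottom. If it is open, put $i$ in it. Otherwise make it inactive, and create
an active class $\{i\}$ immediately above it.
\end{enumerate}
After step $i$ we have a pile with $h_i$ active classes. Since $h_n=0$, the
final pile is a paired word.

\begin{lem}\label{l-word}
This construction is a bijection from the histories of type $u$ to the paired
words of type $u$, and it satisfies \eqref{e-rule}.
\end{lem}

\begin{proof}
We show that each pile at time $i$ arises from exactly one pile at time $i-1$
and one step allowed by \eqref{e-step}, heights being numbers of active classes.
Bijectivity then follows by undoing the steps from time $n$ back to time $0$.
The case $u_i=0$ is trivial. Otherwise let $C$ be the class containing $i$.

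If $u_i=\m$, the earlier pile is obtained by removing $i$ from $C$, which stays
nonempty, and making $C$ active. The rank $r_i$ is the place of $C$ among the
active classes of that pile, counted from the top. The height went down if and
only if $C$ is inactive at time $i$.

If $u_i=\p$, then $C$ is open and hence active, and $r_i$ is its place among
the active classes, counted from the bottom. There are three cases.
\begin{itemize}
\item If $|C|\ge2$, the step was the first case of (S3). It is undone by
removing $i$.
\item If $C=\{i\}$ lies immediately above an inactive class, the step was the
second case of (S3). It is undone by deleting $C$ and reactivating that class.
\item If $C=\{i\}$ lies immediately above an active class or at the very
bottom, the step was (S2). It is undone by deleting $C$.
\end{itemize}
This proves the claim.

Let $w$ be the resulting word, and let $C$ and $C'$ be the classes of $i$ and
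$i+1$. The relative order of two classes never changes.

Suppose that $u_iu_{i+1}=\p\p$. Then $w_i>w_{i+1}$ means that $C'$ is strictly
below $C$. At time $i$, the class $C$ is open and is the $r_i$-th active class
from the bottom. If step $i+1$ is (S2), then $C'$ is below $C$ exactly when
$r_{i+1}\le r_i$. If it is (S3), then $C$ keeps its place among the active
classes, so $C'$ is strictly below $C$ exactly when $r_{i+1}<r_i$.

Suppose that $u_iu_{i+1}=\m\m$. Then $w_i>w_{i+1}$ means that $C'$ is strictly
above $C$. At time $i$ exactly $r_i-1$ active classes are strictly above $C$,
so the condition is $r_{i+1}<r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-code}]
Let $\Theta$ be the composition of the bijections in Lemmas~\ref{l-perm} and
\ref{l-word}. It preserves the type. It preserves the descent set by
Lemma~\ref{l-forced} and \eqref{e-rule}.
\end{proof}

\noindent{\bf Example.} The permutation $\sigma=416532$ has type
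$\p\m\p\p\m\m$, heights $h_1,\dots,h_6=1,1,2,2,1,0$ and ranks $1,1,2,1,2,1$.
After three steps the pile, from bottom to top, is $\{1,2\},\{3\}$. Step $4$
makes $\{1,2\}$ inactive and creates $\{4\}$ just above it. The final pile is
$\{1,2\},\{4,5\},\{3,6\}$, so $\Theta(\sigma)=1\bar132\bar2\bar3$.

\section{Permutations with at most one fixed point}

Let $V_n$ be the set of paired words of length $n$ that contain at most one $0$
and are not strictly decreasing. By Theorem~\ref{t-code},
Theorem~\ref{t-one} follows from the next statement, on taking
$\varphi=\Theta^{-1}\circ\iota\circ\Theta$.

\begin{thmone}
There is an explicit involution $\iota$ of $V_n$ that preserves the descent set
and exchanges the words having no $0$ with the words having one $0$. The types
of $w$ and $\iota(w)$ differ only at the position of that $0$.
\end{thmone}

The involution adapts the familiar idea of moving an extreme letter between a
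decreasing word and an increasing word.

\begin{proof}
Let $w\in V_n$. Let $d$ be the least integer for which the subword formed by
the letters of absolute value at most $d$ is not strictly decreasing. Then
$d\ge1$, and both $d$ and $\bar d$ occur in $w$. Put
$$
P=\{i:w_i=d\},\qquad C=\{i:|w_i|<d\},\qquad N=\{i:w_i=-d\}.
$$
All of $P$ lies to the left of all of $N$. The letters on $C$ read
$d-1,\dots,1,(0),\bar1,\dots,\overline{d-1}$, where $0$ is present if and only
if $|C|$ is odd. Let $a=\min(P\cup C)$ and $b=\max(N\cup C)$. Form a new triple
$(P',C',N')$ by the one rule that applies.
\begin{enumerate}
\item[(M1)] If $a\in C$, move $a$ to $P$.
\item[(M2)] If $a\in P$ and $|P|\ge2$, move $a$ to $C$.
\item[(M3)] If $P=\{a\}$ and $b\in C$, move $b$ to $N$.
\item[(M4)] If $P=\{a\}$, $b\in N$ and $|N|\ge2$, move $b$ to $C$.
\end{enumerate}
The only other possibility is $P=\{a\}$ and $N=\{b\}$. It occurs exactly when
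the subword on $P\cup C\cup N$ is strictly decreasing, so it is excluded by the
choice of $d$.

In each case $P'$ and $N'$ are nonempty, and $P'$ lies to the left of $N'$.
The rules (M1) and (M2) are inverse to each other. So are (M3) and (M4): the
element $b$ is larger than $a$, so moving it does not alter the condition
$P=\{\min(P\cup C)\}$.

Put $d'=\lfloor|C'|/2\rfloor+1$ and define $w'=\iota(w)$ as follows. On $C'$
write $d'-1,\dots,1,(0),\bar1,\dots,\overline{d'-1}$, with $0$ present if and
only if $|C'|$ is odd. Write $d'$ on $P'$ and $-d'$ on $N'$. Replace each
remaining letter $\pm(d+j)$, $j\ge1$, by $\pm(d'+j)$.

The word $w'$ is paired. Its subword on $C'$ is strictly decreasing. Its
subword on $P'\cup C'\cup N'$ is not, because one of the four rules applies to
the new triple. Hence $w'\in V_n$, and the triple attached to $w'$ is
$(P',C',N')$. It follows that $\iota$ is an involution. Since $|C'|=|C|\pm1$,
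exactly one of $w$ and $w'$ contains a $0$.

Let $L(w)$ be the list of all positions, sorted by increasing letter, with ties
listed from left to right. Then $i\in\DES w$ if and only if $i+1$ precedes $i$
in $L(w)$. This list contains the consecutive segment
$$
N\text{ in increasing order},\quad C\text{ in decreasing order},\quad
P\text{ in increasing order}.
$$
Rules (M1) and (M2) transfer $a$ between the end of the second part and the
beginning of the third. Rules (M3) and (M4) transfer $b$ between the end of the
first part and the beginning of the second. Therefore $L(w')=L(w)$, and so
$\DES w'=\DES w$.

To compare the types, assume that $w$ is the word without $0$. Say that $C$
occupies the places $t+1,\dots,t+2c$ of the list. The first $t+c$ places then
carry negative letters of $w$, and the others carry positive letters. The
stretch occupied by $C'$ is longer or shorter by one place at one end, so its
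middle place is $t+c$ or $t+c+1$. In $w'$ this place carries $0$, the earlier
places carry negative letters, and the later places carry positive letters.
Hence no other sign has changed.
\end{proof}

\noindent{\bf Example.} For $w=1\bar132\bar2\bar3$ we have $d=2$, $P=\{4\}$,
$C=\{1,2\}$ and $N=\{5\}$. Rule (M1) gives $P'=\{1,4\}$ and $C'=\{2\}$, so
$\iota(w)=1021\bar1\bar2=\Theta(426531)$. This is the second line of the table
in the introduction.

\section{Permutations with any number of fixed points}

From now on we regard $\varphi$ as a single bijection from
$D_1(n)\setminus\{\omega_n\}$ to $D_0(n)\setminus\{\omega_n\}$, defined for
every $n$.

If $F\subseteq\FIX\sigma$, then \emph{deleting} $F$ means restricting $\sigma$
to $[n]\setminus F$ and relabelling this set increasingly by $1,2,\dots$. This
keeps the signs of the remaining positions and the relative order of their
values. Deleting all fixed points gives the \emph{derangement part} of $\sigma$.

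A \emph{block} of $\sigma$ is a maximal interval of fixed points. If $p$ lies
in the block $I$, let $\sigma_I$ be obtained by deleting all fixed points other
than $p$. It does not depend on the choice of $p\in I$. Call $I$ \emph{central}
if $\sigma_I$ is decreasing.

\begin{thm}\label{t-exact}
Let $0\le k<n$ and $J\subseteq[n-1]$. Consider the pairs of the following two
kinds:
\begin{enumerate}
\item[(I)] $(\sigma,I)$, where $\sigma\in D_{k+1}^J(n)$ and $I$ is a noncentral
block of $\sigma$;
\item[(II)] $(\sigma,i)$, where $i\in J$,
$\sigma\in D_{k+1}^{J\setminus\{i\}}(n)$, and $i,i+1$ lie in a noncentral block
of $\sigma$.
\end{enumerate}
There is an explicit bijection $\Psi$ from the set of all these pairs to the
set of permutations in $D_k^J(n)$ whose derangement part is not decreasing.
It satisfies $\sigma\prec\Psi(\sigma,\cdot)$.
\end{thm}

\begin{proof}
Let $\sigma\in D_{k+1}(n)$, let $p$ lie in a noncentral block $I$, and put
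$F=\FIX\sigma\setminus\{p\}$. Let $\sigma^p$ be the permutation whose set of
fixed points is $F$ and whose derangement part is $\varphi(\sigma_I)$. The pair
$(\sigma,p)$ is equivalent to the pair $(F,\sigma_I)$, in which $F$ is any
$k$-subset of $[n]$ and $\sigma_I$ is any element of
$D_1(n-k)\setminus\{\omega_{n-k}\}$. So $(\sigma,p)\mapsto\sigma^p$ is a
bijection onto the permutations in $D_k(n)$ whose derangement part is not
decreasing. By Theorem~\ref{t-one}, the type of $\sigma^p$ is obtained from
that of $\sigma$ by changing the $0$ at $p$ into a sign $\varepsilon$. This
sign depends only on $\sigma_I$.

We compare the descents of $\sigma$ and $\sigma^p$ at a position $i$. If
$i,i+1\notin F$, they agree because $\varphi$ preserves descent sets. Otherwise
Lemma~\ref{l-forced} applies to both permutations. They can then disagree only
if one of $i,i+1$ is $p$ and the other is in $F$. In that case $i$ is not a
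descent of $\sigma$. It is a descent of $\sigma^p$ exactly when
$\varepsilon=\p$ and $p=i$, or $\varepsilon=\m$ and $p=i+1$.

Thus, with $I=[a,b]$,
$$
\DES\sigma^p=
\begin{cases}
\DES\sigma&\text{if }(\varepsilon,p)=(\p,b)\text{ or }(\m,a),\\
\DES\sigma\cup\{p\}&\text{if }\varepsilon=\p\text{ and }p<b,\\
\DES\sigma\cup\{p-1\}&\text{if }\varepsilon=\m\text{ and }p>a.
\end{cases}
$$
So exactly one $p\in I$ leaves the descent set unchanged, and for each $i$ with
$a\le i<b$ exactly one $p\in I$ adds the descent $i$. Define $\Psi(\sigma,I)$
and $\Psi(\sigma,i)$ to be the corresponding permutations $\sigma^p$. These
account for all pairs $(\sigma,p)$ with $\DES\sigma^p=J$, each exactly once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-all}]
Take $\varphi_0=\varphi$, and suppose that $k\ge1$. If
$\sigma\in D_{k+1}^J(n)$ has a noncentral block, let $I$ be the leftmost one and
put $\varphi_k(\sigma)=\Psi(\sigma,I)$. This is injective by
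Theorem~\ref{t-exact}.

A central block has the same number of non-fixed points on each side, so a
permutation has at most one central block. Hence the only permutation that may
remain is
$$
\gamma=n,\dots,n-m+1,\ \ m+1,\dots,n-m,\ \ m,\dots,1,
\qquad 2m=n-k-1,
$$
whose three parts are decreasing, increasing and decreasing. Suppose that
$\DES\gamma=J$. Then $m\ge1$, since $J\ne\emptyset$, and
$J=[1,m]\cup[n-m,n-1]$.

Let $\gamma'$ be obtained from $\gamma$ by exchanging the values $n-m+1$ and
$n-m$. They stand at the positions $m$ and $n-m$, which are not adjacent because
$k\ge1$. Hence $\DES\gamma'=J$. The type of $\gamma'$ is $\p^m0^k\p\m^m$, so
$\gamma\prec\gamma'$. Put $\varphi_k(\gamma)=\gamma'$.

To see that $\varphi_k$ is still injective, let $\sigma\in D_{k+1}^J(n)$ satisfy
$\sigma\prec\gamma'$, and let $p$ be its extra fixed point. The interval
$[1,m+1]$ is $J$-descending and contains the fixed point $m+1$, so $p>m$. Then
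$\sigma(1)>\dots>\sigma(m)>m$. The values $1,\dots,m$ are therefore taken at
positions larger than $m$, which gives at least $m$ subcedances. This forces
$p=n-m$, and the values $1,\dots,m$ fill the last $m$ positions. The descent set
now shows that $\sigma=\gamma$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c-chain} and \ref{c-poly}]
Joining each $\sigma\in D_{k+1}^J(n)$ to $\varphi_k(\sigma)$, for all $k$,
produces disjoint chains that end in derangements. None has just one element,
because $\varphi_0$ is surjective.

Let $Q_i$ be the sum of ${\bf s}^{\EXC\sigma}$ over those
$\sigma\in D_{k+1}^J(n)$ whose fixed point $i$ becomes an excedance under
$\varphi_k$. Let $R$ be the sum of ${\bf s}^{\EXC\sigma'}$ over the
$\sigma'\in D_k^J(n)$ outside the image of $\varphi_k$. The identity of
Corollary~\ref{c-poly} follows.
\end{proof}

\noindent{\bf Remark.} For $J=\{1\}$ the permutations are
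$j,1,\dots,j-1,j+1,\dots,n$ with $2\le j\le n$. There is one for each number
$0,1,\dots,n-2$ of fixed points. So $\varphi_k$ can be a bijection for every
$k\le n-3$.

\section{Existence and enumeration for a prescribed type}

By Theorem~\ref{t-code} we may work with paired words throughout this section.

\begin{lem}\label{l-fill}
Let $R$ be an interval of positions, and let $\ell$ be the largest size of a
$J$-descending interval in $R$. If $T$ is a set of integers with
$\ell\le|T|\le|R|$, then there is a word on $R$ whose set of letters is $T$ and
whose descents are the $i\in J$ with $i,i+1\in R$.
\end{lem}

\begin{proof}
On each maximal $J$-descending interval of $R$ write $c,c-1,\dots,1$, where $c$
is its size. This word has the required descents and $\ell$ distinct letters.
If some letter is repeated, increase its last occurrence by a sufficiently small
real amount. This creates one new letter and changes no descent. Repeat until
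there are $|T|$ distinct letters, and relabel them increasingly by $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-exist}]
Condition (a) is necessary by Lemma~\ref{l-forced}. In a paired word, a
descending interval of $\ell$ positive letters contains $\ell$ distinct letters,
and their negatives all occur to its right. This gives (b), and (c) is
symmetric.

Now assume (a), (b) and (c). Choose as many disjoint pairs $(p_j,q_j)$,
$j\in[m]$, as possible subject to
$$
p_j<q_j,\qquad u_{p_j}=\p,\qquad u_{q_j}=\m .
$$
Call $p_j$ and $q_j$ \emph{matched}, with \emph{label} $j$. A \emph{run} is a
maximal interval of plus signs or of minus signs. For a run $R$, let $\ell(R)$
be the largest size of a $J$-descending interval in $R$. We choose a set
$T_R\subseteq[m]$ that contains the labels of the matched positions of $R$ and
satisfies $\ell(R)\le|T_R|\le|R|$.

If all positions of $R$ are matched, let $T_R$ be the set of their labels.
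Suppose that a plus run $R$ has an unmatched position. By maximality, every
minus sign to the right of $R$ is matched. By (b), these minus signs provide at
least $\ell(R)$ labels, among them all the labels that occur in $R$. So we can
choose $T_R$ among these labels. For a minus run with an unmatched position, use
(c) and the labels of the plus signs to its left.

We claim that if $j\in T_R\cap T_{R'}$, where $R$ is a plus run and $R'$ is a
minus run, then $R$ is to the left of $R'$. By construction, $R$ is to the left
of $q_j$ and $R'$ is to the right of $p_j$. The claim follows if $p_j\in R$ or
$q_j\in R'$. Otherwise there are unmatched positions $p\in R$ and $q\in R'$.
Replacing $(p_j,q_j)$ by $(p_j,q)$ and $(p,q_j)$ then contradicts maximality.

By Lemma~\ref{l-fill}, fill each plus run $R$ with the letters of $T_R$, and
each minus run with the negatives of the letters of $T_R$, so that the descents
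inside each run agree with $J$. Write $0$ elsewhere. Every letter
$\pm1,\dots,\pm m$ occurs, and by the claim the word is paired. Its type is $u$,
and its descent set is $J$ by (a) and Lemma~\ref{l-forced}.
\end{proof}

The same coding counts these permutations. Fix a type $u$ and cut its nonzero
positions into intervals $I_1,\dots,I_r$, from left to right, each of constant
sign. Declare each interval to be increasing or decreasing. Put
$y_a=x_a/(1-x_a)$ if $I_a$ is increasing and $y_a=x_a$ if it is decreasing. Let
$\mathcal H$ be the family of subsets of $[r]$ whose intervals have signs
$\p^c\m^d$, read from left to right, with $c,d\ge1$.

\begin{prop}\label{p-count}
The number of permutations of type $u$ that are monotone on each $I_a$ in the
declared direction is the coefficient of $x_1^{|I_1|}\cdots x_r^{|I_r|}$ in
$$
\Bigl(1-\sum_{S\in\mathcal H}\ \prod_{a\in S}y_a\Bigr)^{-1}.
$$
\end{prop}

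\begin{proof}
We count paired words that are weakly increasing or strictly decreasing on each
$I_a$, as declared. Such a word is determined by the number of letters $\pm j$
in $I_a$, for all $j$ and $a$. In a decreasing interval these numbers are at
most $1$. The word is paired exactly when, for some $m$, the letters $\pm j$
meet a set of intervals belonging to $\mathcal H$ for each $j\in[m]$, and no
other nonzero letter occurs. The words with a given $m$ are thus counted by
$(\sum_S\prod_{a\in S}y_a)^m$.
\end{proof}

Inclusion-exclusion over the positions $i$ with $u_i=u_{i+1}\ne0$ then gives the
number of permutations with any prescribed type and descent set.

\section{Further remarks}

A permutation $\pi\in\Sym_n$ is a \emph{desarrangement} \cite{De} if the
largest $a$ with $\pi(1)>\dots>\pi(a)$ is even. The empty permutation counts as
one. D\'esarm\'enien and Wachs \cite{DW} proved that $D_0^J(n)$ is equinumerous
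with the desarrangements whose inverse has descent set $J$, and they asked for a
direct bijection. Ji \cite{Ji} recently reproved the equality by cancelling the
terms of an alternating sum. Iterating $\iota$ gives a bijection that needs no
cancellation.

We use a standard fact on shuffles \cite{St72,GG}. Let $v$ be a word of length
$n-1$ and $x$ a letter not in $v$. The $n$ words obtained by inserting $x$ into
$v$ have distinct descent sets, and the family of these sets depends only on $n$
and $\DES v$. The fact is usually stated for words with distinct letters; the
general case follows by breaking ties from left to right.

For $w\in W_n$ without $0$, define $\Delta(w)\in\Sym_n$ recursively. If $w$ is
strictly decreasing or empty, put $\Delta(w)=\omega_n$. Otherwise let $v$ be
$\iota(w)$ with its $0$ deleted. Obtain $\Delta(w)$ by inserting $n$ into
$\Delta(v)$ in the unique place that produces the descent set $\DES w$.

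\begin{prop}\label{p-desar}
The map $\sigma\mapsto\Delta(\Theta(\sigma))^{-1}$ is a bijection from
$D_0^J(n)$ to the set of desarrangements whose inverse has descent set $J$.
\end{prop}

\begin{proof}
Let $G_n$ be the set of inverses of desarrangements. Thus $\rho\in G_n$ if and
only if the largest $a$ for which $a,a-1,\dots,1$ is a subsequence of $\rho$ is
even. We show by induction that $\Delta$ is a bijection, preserving descent
sets, from the words in $W_n$ without $0$ to $G_n$. The case $n=0$ is trivial.

For $\rho\ne\omega_n$, deleting $n$ does not change $a$. So
$G_n\setminus\{\omega_n\}$ consists of all insertions of $n$ into elements of
$G_{n-1}$, except $\omega_n$. Likewise, $\iota$ matches the words of $V_n$
without $0$ with all insertions of $0$ into words of $W_{n-1}$ without $0$,
except the strictly decreasing word. The induction hypothesis and the fact on
shuffles match these two sets of insertions, preserving descent sets. Finally,
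the strictly decreasing paired word has no $0$ if and only if $n$ is even, that
is, if and only if $\omega_n\in G_n$.
\end{proof}

Han and Xin \cite[Corollary 19]{HX} deduced from \eqref{e-HX} that a certain
exponential series $H$ has nonnegative coefficients, and asked for an analytic
proof. Put
$$
K=\sum_{n\ge2}(s+\dots+s^{n-1})\frac{z^n}{n!}=1-\frac{e^{sz}-se^z}{1-s},
\qquad
E=\sum_{n\ge0}(-1)^ns^{\lfloor n/2\rfloor}\frac{z^n}{n!}.
$$
In this notation their series is
$$
H=\frac1{s(s-1)}\Bigl(\frac{1-z}{1-K}-E\Bigr).
$$
The following identity makes the positivity evident. Its two sums were suggested
by rules (M1) and (M4), but the proof is a computation.

\begin{prop}\label{p-analytic}
We have $sH=(1-K)^{-1}\sum_{n\ge3}R_n(s)z^n/n!$, where
$$
R_n(s)=\sum_{0\le2m\le n-3}\binom{n-1}{2m}(s^{m+1}+\dots+s^{n-m-2})
+\sum_{0\le2m\le n-4}\binom{n-2}{2m+1}s^{m+1}.
$$
\end{prop}

\begin{proof}
Let $c_n$ be the coefficient of $z^n/n!$ in $1-z-E+EK$. Clearly $c_0=c_1=0$, and
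we must show that $c_n=(s-1)R_n(s)$ for $n\ge2$, where $R_2=0$. Put
$g_j=s^{\lfloor j/2\rfloor}(s+\dots+s^{n-j-1})$, with $g_{n-1}=g_n=0$, and
$f_j=s^{\lfloor j/2\rfloor+1}$. By Pascal's rule,
$$
c_n+(-1)^nf_{n-2}=\sum_{j=0}^n(-1)^j\binom nj g_j
=\sum_{j=0}^{n-2}(-1)^j\binom{n-1}{j}(g_j-g_{j+1}).
$$
For $j\le n-2$, the difference $g_j-g_{j+1}$ equals $f_j$ if $j$ is odd, and
$f_j+s^{n-m-1}-s^{m+1}$ if $j=2m$. The terms $s^{n-m-1}-s^{m+1}$ contribute
$s-1$ times the first sum in $R_n(s)$. By Pascal's rule again, the terms $f_j$
contribute
$$
(-1)^nf_{n-2}+\sum_{j=0}^{n-3}(-1)^j\binom{n-2}{j}(f_j-f_{j+1}).
$$
Here $f_j-f_{j+1}$ is $0$ for even $j$ and $-(s-1)s^{m+1}$ for $j=2m+1$. This
gives $s-1$ times the second sum in $R_n(s)$.
\end{proof}

Theorem~\ref{t-one} has no counterpart for the \emph{values} of the excedances.
For $n=4$ and $J=\{2\}$, the permutation $2314\in D_1^J(4)$ has excedance values
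$\{2,3\}$. This set is contained in neither of the corresponding sets $\{2,4\}$
and $\{3,4\}$ of the derangements $2413$ and $3412$.

One question is left open. Since $|D_0^J(n)|=|D_1^J(n)|$, identity \eqref{e-HX}
also says that $\exc$ is stochastically larger on a uniform random element of
$D_0^J(n)$ than on one of $D_1^J(n)$. For $k\ge1$ the sets $D_k^J(n)$ and
$D_{k+1}^J(n)$ usually have different sizes, and Corollary~\ref{c-poly} compares
counts rather than proportions. We do not know whether the comparison of the
uniform distributions holds for every $k$.

\end{document}
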